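# Phase Selection in Network Formation without a Potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the members of a network structure value it differently, stochastic network formation generally has no potential, and no formula for its stationary distribution is known. We show that the large-population limit exists nonetheless, for arbitrary nonnegative values of motifs without reciprocated links. Outside a finite set of link values, the stationary distribution concentrates exponentially on a single Erdős–Rényi phase, which is chosen by a minimum-cost tree rule. We also identify the exponent of the mixing time. Whether there is a phase transition can be read from a scalar equation. Its location cannot, since it depends on which members of a structure receive its value.

## 1 Introduction

Complementarities between links allow a society to sustain either a sparse or a dense network. A theory of network formation should say which of the two is seen in the long run, and how long the long run is.

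The first question has an answer when incentives come from a potential. The stationary distribution is then a Gibbs measure, and its limit solves a one-dimensional maximization problem (Mele, 2017; Betancourt, 2023). But a potential exists only when all participants in a structure value it equally (Betancourt, 2025). This excludes, for instance, a supply chain whose first firm gains more than its second. Betancourt (2023) leaves open both the irreversible case and the timescales. This paper settles both for identical agents with complementary links, allowing every position in a motif its own value.

The first main result is that the phase diagram has a limit. At all but finitely many link values, the stationary network is close to one Erdős–Rényi graph with probability $1-e^{-cN^2}$. In particular, the critical link values converge as the number of agents $N$ grows. The selected phase is the root of the cheapest spanning tree on a finite set of phases.

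The second main result is that the mixing time is $e^{(\Gamma+o(1))N^2}$ at all but countably many link values. The exponent $\Gamma$ is a difference between a tree cost and a forest cost.

These conclusions resemble Freidlin–Wentzell theory, but that theory does not apply. A collective fluctuation has probability $e^{-\Theta(N^2)}$, whereas one agent can rearrange all her links with probability $e^{-\Theta(N)}$. Agents who move one at a time can therefore cross, in time $e^{O(N)}$, a barrier that finite-horizon large deviations price at order $N^2$. Transitions can mix the two mechanisms, and it is not evident that their costs converge. Our main tool is a transfer principle. Any upward transition available along *some* sequence of population sizes is available at *every* large size, at strictly lower cost, once links are slightly subsidized.

Finally, we give two economies with the same mean-field equation whose phase transitions occur at different link values. The maximization rule of the potential case thus has no extension based on that equation alone.

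### 1.1 Related Literature

Logit dynamics in potential games go back to Blume (1993). Their dense-network limits rest on Chatterjee and Diaconis (2013), as developed by Mele (2017) and Betancourt (2023, 2025). These arguments all start from the Gibbs formula.

Tree rules are due to Freidlin and Wentzell (2012). Kandori, Mailath and Rob (1993), Young (1993) and Jackson and Watts (2002) use them with a fixed population and vanishing noise. Large irreversible populations with finitely many individual states are treated by Borkar and Sundaresan (2012), Sandholm and Staudigl (2018) and Yasodharan and Sundaresan (2019). In our model, an agent's own state is itself a large system, which can be metastable.

For dynamic dense graphs, Garbe et al. (2024) and Keliger and Ráth (2024) prove laws of large numbers. Braunsteins, den Hollander and Mandjes (2023) and Bhamidi, Budhiraja and Ray (2025) prove large deviation principles for independently evolving links. In the reversible case, Bhamidi, Bresler and Sly (2011) prove a mixing lower bound $e^{\Omega(N)}$, and Bresler, Nagaraj and Nichani (2024) exhibit single-vertex metastability. We know of no earlier proof that thresholds or mixing exponents converge for this class of irreversible dynamics.

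We borrow monotone couplings from Liggett (1985), the generic convergence of cooperative flows from Hirsch (1985), and the comparison of upper and lower limits from Barles and Perthame (1987).

## 2 Network Formation with Unequal Motif Values

### 2.1 Meetings and utilities

There are $N$ agents, and a network $g$ is a set of directed links. Agent $i$ meets each other agent $j$ at rate one. After the meeting, the link $ij$ is present with probability
$$\Lambda\big(U_i(g\cup\{ij\})-U_i(g\setminus\{ij\})\big),\qquad \Lambda(z)=(1+e^{-z})^{-1}.$$
Write $G^\theta_t$ for this process, where $\theta$ is the link value introduced below, and $\pi_N$ for its stationary distribution.

A motif $m$ is a directed graph with $n_m$ nodes and $|m|$ links. Let $T_{i,v}(m,g)$ count the injective link-preserving maps from $m$ to $g$ that send node $v$ to agent $i$. For a fixed finite set of motifs, utilities are
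$$U_i(g)=\theta\,|\{j:ij\in g\}|+\sum_m\sum_v a_{m,v}\,N^{2-n_m}\,T_{i,v}(m,g).$$
We also call $\theta\in\mathbb R$ the *subsidy*.

**Assumption 1.** All values $a_{m,v}$ are nonnegative, and no motif contains both $vw$ and $wv$.

Assumption 1 is in force throughout. The game has a potential when the nodes of each motif that send a link all have the same value. We impose no such restriction.

### 2.2 The mean-field equation

In an Erdős–Rényi network of density $\rho$, the marginal utility of a link is asymptotically $\theta+\kappa(\rho)$, where
$$\kappa(\rho)=\sum_m\sum_{vw\in m}a_{m,v}\,\rho^{|m|-1}.$$
The density reproduces itself when
$$\Theta(\rho):=\log\frac{\rho}{1-\rho}-\kappa(\rho)=\theta. \tag{1}$$
With a potential, the stationary distribution concentrates on the maximizers of
$$\theta\rho+\int_0^\rho\kappa-\rho\log\rho-(1-\rho)\log(1-\rho) \tag{2}$$
(Betancourt, 2023, Proposition 4).

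A network is *$\varepsilon$-below* $\rho$ if, for all sets $A,B$ of agents, it has at most $\rho|A||B|+\varepsilon N^2$ links from $A$ to $B$. Define *$\varepsilon$-above* symmetrically, and let *$\varepsilon$-close* mean both. A sequence of events is *overwhelming* if it has probability at least $1-e^{-cN^2}$ for some $c>0$ and all large $N$.

## 3 Large Dense Networks

### 3.1 Phases

A solution of (1) that is stable under the mean-field flow may still be abandoned by agents one at a time. The first result isolates the solutions that survive.

**Proposition 1.** After removing finitely many subsidies, each remaining interval $\mathcal I$ carries continuous increasing solutions $\rho_1(\theta)<\dots<\rho_{\bar k}(\theta)$ of (1), called *phases*, with the following properties. Let $\theta<\theta'$ lie in $\mathcal I$, let $s$ be large, and put $T=\lceil e^{sN}\rceil$.

(a) For each $\varepsilon>0$, every network $g$ has a label $k(g)$ such that, starting from $g$, it is overwhelming that $G_T^\theta$ is $\varepsilon$-below $\rho_{k(g)}(\theta)$ and that $G_T^{\theta'}$ is $\varepsilon$-above $\rho_{k(g)}(\theta')$.

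(b) There is $\varepsilon_0>0$, independent of $s$, such that for each $\varepsilon>0$, starting $\varepsilon_0$-below $\rho_k(\theta)$, it is overwhelming that $G^\theta_T$ is $\varepsilon$-below $\rho_k(\theta)$. The same holds with "above".

Both bounds are uniform in the initial network.

### 3.2 Transition costs

For $k<l$, define
$$V_{kl}(\theta)=\lim_{s\to\infty}\lim_{\varepsilon\downarrow0}\liminf_{N\to\infty}\;-\frac1{N^2}\log\max_{g,t}\,\mathbb P_g\big(G^\theta_t\text{ is }\varepsilon\text{-above }\rho_l(\theta)\big).$$
The maximum is over networks $g$ that are $\varepsilon$-below $\rho_k(\theta)$ and integers $t\le e^{sN}$. For $k>l$, exchange "above" and "below".

This definition takes the most favorable start, time and sequence of population sizes. The transfer principle says that a small subsidy more than compensates for these choices.

**Proposition 2.** All costs $V_{kl}$ are positive and finite. Let $\theta<\theta'$ lie in $\mathcal I$ and let $k<l$. There is $\lambda<1$ such that, for all large $s$, all small $\varepsilon$ and all large $N$,
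$$\mathbb P_g\big(G^{\theta'}_{\lceil e^{sN}\rceil}\text{ is }\varepsilon\text{-above }\rho_l(\theta')\big)\ge e^{-\lambda V_{kl}(\theta)N^2}$$
for every $g$ that is $\varepsilon$-above $\rho_k(\theta')$. The mirror statement holds for $k>l$ and $\theta'<\theta$. In particular, $V_{kl}$ is strictly decreasing in $\theta$ for $k<l$ and strictly increasing for $k>l$.

### 3.3 Phase transitions

Let $R$ be a nonempty set of phases. An *$R$-forest* gives each phase outside $R$ one outgoing arrow, in such a way that every path leads into $R$. Let $W_\theta(R)$ be the least value of $\sum_{k\to l}V_{kl}(\theta)$ over all $R$-forests.

**Theorem 1.** For all but finitely many $\theta$, the function $k\mapsto W_\theta(\{k\})$ has a unique minimizer $k^*$, and $\rho^*(\theta):=\rho_{k^*}(\theta)$ satisfies the following. For every $\varepsilon>0$ there is $c>0$ such that
$$\pi_N\big(g\text{ is }\varepsilon\text{-close to }\rho^*(\theta)\big)\ge1-e^{-cN^2}$$
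for all large $N$. The function $\rho^*$ is increasing and has finitely many jumps. It has at least one jump if and only if $\rho(1-\rho)\kappa'(\rho)>1$ for some $\rho$.

With two phases, the dense one is selected when $V_{12}<V_{21}$. There is no exception for ties on an interval, since the two costs move strictly in opposite directions.

### 3.4 Timescales

Let $t_{\rm mix}$ be the first time at which the process is within total variation distance $1/4$ of $\pi_N$ from every initial network.

**Theorem 2.** For all but countably many $\theta$,
$$\lim_{N\to\infty}\frac{\log t_{\rm mix}}{N^2}=\Gamma(\theta):=W_\theta(\{k^*\})-\min_{j\ne k^*}W_\theta(\{j,k^*\}),$$
where $\Gamma=0$ if there is only one phase. If there are several phases, then $\Gamma>0$.

With two phases, $\Gamma=\min(V_{12},V_{21})$.

## 4 A Simple Model of Unequal Sharing

Let $Nd_i$ be the out-degree of agent $i$, and let $\langle\cdot\rangle$ denote an average over agents. Fix $a>4$ and give the center of the star $\{12,13\}$ the value $a/2$. Add the motif $\{12,13,45\}$, which rewards a star for activity elsewhere in the economy.

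If nodes 1 and 4 both value this motif at $b/3$, the game has a potential. If instead node 1 values it at $b/2$ and node 4 at zero, the marginal utility of a link of agent $i$ is
$$\theta+ad_i+b\,d_i\langle d\rangle+O(1/N),$$
and there is no potential. In both economies, $\kappa(\rho)=a\rho+b\rho^2$. Let $\rho_-<1/2<\rho_+$ be the outer solutions of $\rho=\Lambda(a(\rho-1/2))$.

**Proposition 3.** For small $b>0$, each economy has exactly one phase transition. As $b\downarrow0$, the critical subsidies are
$$\theta_{\rm equal}=-\frac a2-\frac b4-\frac{b(\rho_+-\rho_-)^2}{12}+o(b),\qquad \theta_{\rm unequal}=-\frac a2-\frac b4+o(b).$$

Between these two values, one economy is dense and the other is sparse, although they share equation (1).

## 5 Discussion

With complementary links, Erdős–Rényi limits, sharp thresholds and a definite timescale all survive the loss of a potential. The maximization rule (2) does not. The stationary distribution also has to be interpreted with care. When there are several phases, history determines the network for a time exponential in $N^2$.

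The costs $V_{kl}$ are characterized as limits, and we do not give them in closed form. We also do not treat the exceptional subsidies, negative motif values, reciprocated pairs within a motif, or heterogeneous agents. Nonnegative values are essential to our method.

# Appendix

## A Proofs

Sections A.2–A.4 prove the transfer principle over bounded times and for a single agent. Sections A.5–A.6 show that the network passes through finitely many increasingly stable states on its way to a phase. Section A.7 follows those states to prove the transfer principle in general. Facts (G1)–(G3) about graph limits are in Appendix B.

### A.1 Notation

Subsidies lie in a fixed compact interval. Constants $C,C_0$ and moduli $\omega$, with $\omega(0+)=0$, depend only on this interval and the motif values. The norm $\|\cdot\|$ is the $L^1$ norm for a probability measure.

**States.** A *graphon* is a measurable map $h:[0,1]^2\to[0,1]$, and networks are viewed as step graphons. A *row* is a measurable map $\xi:[0,1]\times\{\rm out,in\}\to[0,1]$. The rows of $h$ are $h_x=(h(x,\cdot),h(\cdot,x))$. Graphons carry the cut norm. Rows carry the weak topology, in which they form a compact space.

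Let $P_j$ be the $j$th dyadic partition, and let a subscript $P$ denote averaging over the blocks of $P$. Define the *excess*
$$\Delta(g,h)=\sup_{A,B}\int_{A\times B}(g-h),\qquad \Delta(\xi,\zeta)=\sum_{j\ge1}2^{-j}\big\|((\xi-\zeta)_{P_j})_+\big\|.$$
It is continuous, obeys the triangle inequality, is at most $\|(x-y)_+\|$, and vanishes exactly when $x\le y$. For graphons, $\bar\Delta$ is its infimum over relabelings.

**Fields.** Let $K(\xi,\zeta;h)$ be the motif part of the marginal utility of a link whose sender has row $\xi$, whose receiver has row $\zeta$, and whose remaining network is $h$. It is a sum of rooted motif densities. Put
$$p^\theta(h)(x,y)=\Lambda(\theta+K(h_x,h_y;h)),$$
$$q_h^\theta(\xi)(y,{\rm out})=\Lambda(\theta+K(\xi,h_y;h)),\qquad q_h^\theta(\xi)(y,{\rm in})=\Lambda(\theta+K(h_y,\xi;h)).$$
Row $x$ of $p^\theta(h)$ is $q^\theta_h(h_x)$. We use two properties, verified in Appendix B.

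**(K1)** $K$ is bounded, increasing, and $C$-Lipschitz for $\|\cdot\|$ in each argument.

**(K2)** We have $\|(p^\theta(g)-p^\theta(h))_+\|+\sup_\xi\|(q_g^\theta(\xi)-q_h^\theta(\xi))_+\|\le\omega(\Delta(g,h))$. For each $h$ there is a modulus $\omega_h$ with $\|(q^\theta_h(\xi)-q^\theta_h(\zeta))_+\|\le\omega_h(\Delta(\xi,\zeta))$.

These properties survive exchanging present and absent links. Every statement below therefore has a *mirror* version.

**Processes.** Each binary site has a rate-one clock with uniform marks, called its *noise*. At a ring, the site becomes 1 exactly when the mark is below its current *field*. Fields are averaged over the cell representing the site. We use three processes.

- The *network process* $X$ has fields $p^\theta(X)$ and speed $n=N^2$.
- The *row process* $Y$ in environment $h$ has $2N$ sites, fields $q_h^\theta(Y)$ and speed $n=N$.
- A *block process* is a row process in a dyadic step environment $h_P$. Its block averages form a monotone Markov process.

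From now on, "overwhelming" means probability at least $1-e^{-cn}$. The true fields differ from $p^\theta(X)$ by $O(1/N)$. This error, the diagonal, and sites straddling two blocks are absorbed by the slack in every estimate, and we suppress them.

We use three elementary devices.

- *Monotonicity.* Sharing noise preserves order in the initial state, the subsidy and the environment.
- *Time change.* The $(\theta+\delta)$-process at time $t$ stochastically dominates the $\theta$-process at time $t'$ if $|t'/t-1|\le\delta/C$. This follows by comparing flip rates, and it holds for the limiting differential equations too.
- *Forcing.* Any fraction $\beta$ of the sites can be set to 1 in time $\beta$, with no other change, with probability $e^{-\omega(\beta)n}$. Alternatively, prescribing their noise for one unit of time sets them to 1 with probability at least $e^{-C_0\beta n}$.

A process stays put for time $1/n$ with probability bounded below. Probability bounds at fixed times therefore extend to unit time windows at polynomial cost.

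An *$s$-time* is a sequence $t_N\le e^{sN+o(N)}$. It is *exact* if equality holds. A process *lifts $x$ to $y$* at times $t_N$ if, whenever $\Delta(x,X_0)\to0$, the event $\Delta(y,X_{t_N})\le\varepsilon$ is overwhelming for each $\varepsilon$. *Lowers* is the mirror notion. For networks these definitions use $\bar\Delta$, and by (G2) it suffices to consider $X_0\to x$.

A diagonal argument makes such statements uniform. For each $\varepsilon$, one exponent works for all admissible times and all initial states in a neighborhood of $x$. The statements can therefore be composed, and they hold uniformly over compact families of pairs $(x,y)$.

### A.2 Couplings

**Lemma 1.** Given $\beta,L>0$, there are $\varepsilon>0$ and an integer $T_0$ with the following property. Let $X,X'$ share their noise and have predictable fields $q,q'$, and let $H\ge1$. Outside an event of probability $He^{-Ln}$, for every $t\le H$,
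$$\sup_{(t-T_0)_+<u\le t}\|(q_u-q'_u)_+\|\le\varepsilon\quad\Longrightarrow\quad\|(X_t-X'_t)_+\|\le\beta+\mathbf 1_{t<T_0}\|(X_0-X_0')_+\|.$$

*Proof.* A site with $X_t>X'_t$ either did not ring in the window or last rang with a mark in $(q',q]$. For $T_0$ large, binomial tails bound the first kind by a fraction $\beta/2$ in all full windows.

While the fields obey the stated bound, the offending marks occupy a predictable set of relative measure at most $\varepsilon$. Enlarge this set to measure exactly $\varepsilon$, and use an arbitrary set of that measure at other times. The rings in it form an auxiliary Poisson process. For $\varepsilon$ small, Poisson tails bound the second kind by $\beta/2$. Both tail exponents can be made arbitrarily large. ∎

The exceptional event is the union of an event of the clocks and an event of the auxiliary process. Point processes with deterministic intensities in a common filtration and no common points are independent Poisson processes (Brémaud, 1981). Hence, if we choose for each of several disjoint groups of sites either its noise or one auxiliary process, the chosen processes are independent.

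Lemma 1 has two consequences.

**Tracking.** Fix a state $x$ and $\beta>0$. Suppose the fields of $X$ fall short of $x$ by at most $\varepsilon$ in $L^1$ during $((t-T_0)_+,t]$, and either $t\ge T_0$ or $\Delta(x,X_0)\le\beta$. Then $\Delta(x,X_t)\le4\beta$ outside an event of probability $e^{-cn}$. To see this, compare $X$ over the window with independent sites that have fields $x$, and apply Hoeffding's inequality. For networks, take a union bound over the $4^N$ rectangles.

**Domination.** Let $Y$ be the row process at subsidy $\theta+\delta$ in environment $h$. Let $X$ start at $Y_0$ and share its noise outside a fixed fraction $\delta/C$ of the sites. Suppose that, on the shared sites and up to a stopping time, the fields of $X$ exceed $q^\theta_h(X)$ by at most $\varepsilon$ in $L^1$. Take $\beta\le\delta/C$. Then, up to that time and outside the event of Lemma 1, $(X-Y)_+$ has norm at most $\beta$ on the shared sites. Indeed, as long as this bound holds, (K1) gives $q^\theta_h(X)\le q_h^{\theta+\delta}(Y)$ pointwise, so Lemma 1 propagates it from ring to ring.

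### A.3 Bounded times

Let $\phi^\theta_t$ be the flow of $\dot x=p^\theta(x)-x$. For a block process, replace $p^\theta$ by $q^\theta_{h_P}$ and measure distances between block averages.

**Lemma 2.** Consider a network or block process with $X_0\to x$.

(a) For fixed $T$, it is overwhelming that $X_T$ lies in any given neighborhood of $\phi_T^\theta(x)$.

(b) For each $\delta>0$ there is $\lambda<1$, independent of $T\ge1$ and of the blocks, with the following property. Suppose that, along a subsequence, $X_T\to y$ uniformly on events $E_N$ with $\mathbb P^\theta(E_N)\ge e^{-(a+o(1))n}$. Then, for every $\varepsilon$ and every sequence of initial states converging to $x$,
$$\mathbb P^{\theta+\delta}(\Delta(y,X_T)\le\varepsilon)\ge e^{-(\lambda a+\varepsilon)n}\quad\text{for all large }N.$$
For networks, $y$ may be specified up to relabeling, with $\bar\Delta$ in the conclusion.

*Proof.* We write the proof for networks. For block processes the partition is fixed, and the steps about agents and regularity are unnecessary.

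*Shadowing.* Let $Z$ have deterministic fields $q_t$. Let the $(\theta+\delta)$-process $X'$ share its noise, with $\|Z_0-X'_0\|\le\varepsilon$. We claim that, given $\beta$ and $L$, for $\varepsilon$ small and outside an event of probability $e^{-Ln}$,
$$\sup_{t\le T}\|(q_t-p^\theta(Z_t))_+\|\le\varepsilon\quad\Longrightarrow\quad\|(Z_T-X_T')_+\|\le\beta.$$
Call a link bad if it differs initially or ever rings with a mark in $(p^\theta(Z),q]$. By Poisson tails, we may assume that bad links form an arbitrarily small fraction $\gamma^2$. Call an agent bad if more than a fraction $\gamma$ of her row is bad. Bad agents form a fraction at most $\gamma$. If $\gamma\le\delta/C$, then (K1) and induction over rings give $X'\ge Z$ on all good links between good agents. This proves the claim.

(a) Take $q_t=p^\theta(\phi^\theta_t(x))$. The independent-site process $Z$ concentrates around $\phi^\theta_t(x)$, uniformly for $t\le T$. By (K2) and shadowing, the $(\theta+\delta)$-process is nearly above $\phi^\theta_T(x)$. Use the mirror statement and the continuity of the flow in $\theta$.

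(b) Fix a small $\varepsilon$ and a dyadic $P$ with $\|x-x_P\|\le\varepsilon$. Divide $[0,T]$ into short intervals. Except with probability $e^{-(a+1)n}$, each contains at most $\varepsilon n$ rings.

Apply weak regularity to the networks at the grid times, using an equitable partition that refines $P$ and has a bounded number of parts. Round the block densities. There are $e^{o(n)}$ possible results. We may therefore shrink $E_N$, keeping its exponent, so that on it $X_t$ is within $C\varepsilon$ in cut norm of a deterministic step path $y_t$.

Let $Z$ start at $X_0$ and have fields $p^\theta(y_t)$. By (K2) and Poisson tails, we may also assume that $\|Z_t-y_t\|_\square\le\varepsilon_1$ on $E_N$. Here $\varepsilon_1\to0$ as $\varepsilon\to0$.

Classify sites by their block and initial value. Let $\mu_c$ be the average, over class $c$, of the conditional law of a site's noise given $E_N$. Write $\mathcal H$ for entropy relative to the original noise law. By convexity and superadditivity, the mean of $\mathcal H(\mu_c)$ over all sites is at most $a+o(1)$. The block averages $z_t$ of the conditional mean of $Z_t$ satisfy $\|z_t-y_t\|_\square\le\varepsilon_1$.

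Next we lower the entropy. Let $Z'\ge Z$ use the fields $p^{\theta+\delta/3}(y_t)$. For a site of class $c$, put
$$w=\mu_c(Z_T=1),\qquad w_0=\mathbb P(Z_T=1),\qquad w_1=\mathbb P(Z'_T=1)\ge w_0+\delta/C.$$
Let $\nu_c$ tilt the original noise through $Z'_T$ alone, so that its mean becomes $\max(w,w_1)$. If $w\le w_1$, then $\mathcal H(\nu_c)=0$. Otherwise, convexity of the binary divergence in its second argument gives
$$\mathcal H(\nu_c)={\rm KL}(w|w_1)\le\frac{w-w_1}{w-w_0}{\rm KL}(w|w_0)\le(1-\delta/C)\mathcal H(\mu_c).$$
Put $\mu'_c=(1-\eta)\mu_c+\eta\nu_c$, where $\eta$ is a small fixed multiple of $\delta$. Then $\mathcal H(\mu'_c)\le\lambda\mathcal H(\mu_c)$, with $\lambda<1$ depending only on $\delta$. Under these laws, the block means $z'_t$ of $Z'_t$ satisfy $z'_t\ge z_t-\eta$ for all $t$, and $z'_T\ge z_T$.

Now fix a large $N$ in the subsequence, view its partition as a partition of $[0,1]$, and let a second population size tend to infinity. Changing a fraction $o_N(1)$ of the second initial network matches the class proportions. Start $Z'$ from the changed network, and give its sites independent noises with laws $\mu'_c$.

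Within a block, the mean of $Z'_t$ is an affine function of the initial network. Since $\|x-x_P\|\le\varepsilon$, this mean is within $C\varepsilon+o_N(1)$ of $z'_t$ in cut norm. By the law of large numbers and (K1)–(K2), with probability tending to one,
$$\sup_t\|(p^{\theta+\delta/3}(y_t)-p^{\theta+2\delta/3}(Z'_t))_+\|\le\varepsilon_2,\qquad\Delta(y_T,Z'_T)\le\varepsilon_2,$$
where $\varepsilon_2\to0$ as $N\to\infty$ and then $\varepsilon\to0$. By the entropy inequality, this event has cost at most $\lambda a+o_N(1)$ under the original noise law. Shadowing with $L=a+1$ completes the proof. ∎

### A.4 A single agent

The *odds* of an event $E$ are $\mathbb P(E)/\mathbb P(E^c)$.

**Lemma 3.** Let $Q$ be a positive Markov kernel on a finite partially ordered set, and let $A\ge1$. Suppose an adapted process $\ell_j$ has the following property: whenever $\ell_j\ge w$, the conditional odds of $\ell_{j+1}\in U$ are at least $A$ times the odds of $Q(w,U)$, for every proper nonempty up-set $U$. If $\ell_0\ge w$, then for all $t\ge1$ the odds of $\ell_t\in U$ are at least $A$ times those of $Q^t(w,U)$.

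*Proof.* Weight the $Q$-paths of length $t$ by $A$ if they end in $U$, and by 1 otherwise. This gives an inhomogeneous Markov chain. The density of each of its steps relative to $Q$ varies by a factor of at most $A$. So it can be coupled below $\ell$ step by step (Kamae, Krengel and O'Brien, 1977). ∎

Fix an environment $h$. Let $I^\theta_s(\xi,\zeta)$ be the least $a$ such that, along some subsequence, there are initial states with $\Delta(Y_0,\xi)\to0$ and $s$-times $t_N\to\infty$ satisfying
$$\mathbb P^\theta\big(\Delta(\zeta,Y_{t_N})\le o(1)\big)\ge e^{-(a+o(1))N}.$$
Diagonal arguments show that the least value is attained and that $I$ is lower semicontinuous in $(\xi,\zeta)$. By forcing, $I\le C_0$.

**Lemma 4.** For each $\delta>0$ there is $\lambda<1$ with the following property. If $I^\theta_s(\xi,\zeta)=a$, then for each $\varepsilon$ there are $c>0$ and times $t'_N\le e^{\lambda sN}$ such that, at subsidy $\theta+\delta$, the event $\Delta(\zeta,Y_{t'_N})\le\varepsilon$ has odds at least $e^{(c-\lambda a)N}$. This holds for all large $N$ and all $Y_0$ with $\Delta(\xi,Y_0)\le c$.

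*Proof.* Choose $P$ fine. By (K2) and domination, a small part of the subsidy gap lets us replace both row processes by block processes. The replacement has arbitrarily small $L^1$ error, and fails with probability at most $e^{-(C_0+2)N}$ over the relevant horizon. By compactness, we may take the target to be a single vector $z$ of block averages.

*One step.* Divide the cube of block averages into cells of side $\gamma$, closed from below. Consider two subsidies separated by a fixed fraction of $\delta$, and two arbitrary sequences of population sizes. Start the lower-subsidy process at $y$ and the other at $y'\ge y-2\gamma$. Pass to subsequences along which the starts and the exponents of all time-one transition probabilities converge. Call these exponents $a(\cdot)$ and $a'(\cdot)$.

For a proper nonempty up-set $U$ of cells, we claim that
$$a'(U)\le\lambda_0a(U)+\omega(\gamma),\qquad a(U^c)\le\lambda_0a'(U^c)+\omega(\gamma),\qquad\max\{a(U),a'(U^c)\}\ge c_0.$$
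Here $\lambda_0<1$ depends only on $\delta$, and $c_0>0$ does not depend on small $\gamma$.

For the first inequality, force the initial deficit, apply Lemma 2(b), and force the endpoint into $U$. A time change removes the additional time $O(\gamma)$. The second inequality is its mirror. For the third, the two deterministic endpoints differ by at least $\delta/C$ in every coordinate. Their midpoint lies in $U$ or in $U^c$, and Lemma 2(a) applies uniformly in the start.

Let $o=a(U^c)-a(U)$ be the exponent of the odds, and define $o'$ likewise. Fix $\lambda_1\in(\lambda_0,1)$ and take $\gamma$ small. The two cases of the third inequality give
$$o'\ge\max(o,\lambda_1o)+c_1 \tag{3}$$
for some $c_1>0$. If $a(U)\ge c_0$, use the first inequality. If $a'(U^c)\ge c_0$, use the second.

*Many steps.* Take subsidies $\theta<\theta_1<\theta_2<\theta'$ equally spaced across the remaining gap. Let $a(w,w')$ be subsequential exponents at $\theta_2$ for moving from the bottom corner of cell $w$ into cell $w'$. For real $x>0$, define the kernel
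$$Q_x(w,w')\propto e^{-xa(w,w')}.$$
By (3), for all large $N$, the cells visited by the $\theta_1$-process can be coupled below the chain $Q_N$. Also by (3), the $\theta'$-process satisfies the hypothesis of Lemma 3 with $Q=Q_{\lambda_1N}$ and $A=e^{c_1N/2}$. Start the chains in the cell $w$ containing $\xi_P$. The slack $2\gamma$ allows the $\theta'$-process to start slightly below this cell.

Let $U$ consist of the cells above the one containing $(z-\gamma)_+$. Pass to a subsequence with $N^{-1}\log t_N\to s'\le s$, and take $s''$ slightly larger than $s'$. By a time change, the $\theta_1$-process is in $U$ with probability at least $e^{-(a+o(1))N}$ at every integer time in $[t_N,(1+\delta/C)t_N]$.

Let $F(x)$ be the probability that the chain $Q_x$ is in $U$ at an independent geometric time with mean $e^{s''x}$. Along our subsequence,
$$F(N)\ge e^{-(a+s''-s'+o(1))N}.$$
By Cramer's rule, $F(x)$ is a ratio of finite linear combinations of real exponentials in $x$. Hence $x^{-1}\log F(x)$ **converges** as $x\to\infty$, and the bound holds for all large real $x$.

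Take $x=\lambda_1N$. For every large $N$, some $1\le t'\le N^2e^{\lambda_1s''N}$ then satisfies
$$Q^{t'}_{\lambda_1N}(w,U)\ge e^{-\lambda_1(a+s''-s'+o(1))N}.$$
Apply Lemma 3, with $s''-s'$ small and $\lambda\in(\lambda_1,1)$. ∎

**Definition.** A row $\xi$ is a *$(\theta,s)$-floor* in environment $h$ if $\xi\le q_h^\theta(\xi)$ and, at every subsidy $\theta'>\theta$, the row process lifts $\xi$ to itself at all $s$-times. *Ceilings* are the mirror notion. A graphon $h$ is a floor (or ceiling) if almost every $h_x$ is one in environment $h$.

A row floor remains a floor when $\theta$ or $h$ is raised.

**Lemma 5.**

(a) If $\xi\le q^\theta_h(\xi)$, then $\xi$ is a $(\theta+\delta,s_0)$-floor for some $s_0=s_0(h,\delta)>0$.

(b) A $(\theta,s)$-floor is a $(\theta+\delta,s/\lambda)$-floor for some $\lambda=\lambda(\delta)<1$.

(c) For fixed $s$, the floor property is closed in $(\theta,h,\xi)$. For graphons, it is preserved by cut-norm limits and by equivalence.

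(d) If $\zeta$ is a floor and $\zeta\le\xi\le q_h^\theta(\zeta)$, then $\xi$ is a floor.

(e) Each $(\theta,s)$-floor $\xi$ has an associated $(\theta,s)$-floor $\xi^*\ge\xi$, Borel in $\xi$, with $\xi^*=q_h^\theta(\xi^*)$. At each $\theta'>\theta$, the row process lifts $\xi$ to $\xi^*$ at exact $s$-times, uniformly in $\xi$. If $\xi^*=\xi$, then $\xi$ is also a ceiling.

(f) For $s\ge s_\infty:=C_0+1$, floors and ceilings do not depend on $s$. In a common environment, every $(\theta,s_\infty)$-floor is below every $(\theta',s_\infty)$-ceiling if $\theta<\theta'$.

*Proof.* (a) Let $Z$ have constant fields $\xi$. Given $\varepsilon_0$, for $s_0$ small it is overwhelming that $\Delta(\xi,Z)\le\varepsilon_0$ throughout any $s_0$-time. Choose $\varepsilon_0$ by (K2) and domination, so that the fields of $Y$ stay above $q^\theta_h(Z)$. On a final bounded window, $\Delta(\xi,Z)$ is arbitrarily small with overwhelming probability. Tracking gives the claim.

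Part (a) and compactness give a useful criterion. If $\xi\le q_h^\theta(\xi)$ and $\xi$ is not a $(\theta,s)$-floor, then at some $\theta'>\theta$ the mirror cost from $\xi$ to some $\zeta\not\ge\xi$ is zero. By the mirror of Lemma 4, at any lower subsidy the process then *drops*: from a neighborhood of $\xi$, it is nearly below $\zeta$ at some time at most $e^{\lambda sN}$, with overwhelming probability.

(b) If the conclusion failed, the process would drop at subsidy $\theta+\delta/2$ by time $e^{sN}$. This contradicts the hypothesis.

(c) The inequality $\xi\le q_h^\theta(\xi)$ is closed by (K2). By domination, a drop persists in nearby environments at a slightly lower subsidy. This proves closedness for rows, and (G3) extends it to graphons. A permutation of dyadic intervals changes the row process only by a relabeling and a vanishing field error. So it preserves floors, and (G1) gives invariance under equivalence.

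(d) The process stays nearly above $\zeta$, so its fields stay nearly above $\xi$. Apply tracking.

(e) Let $\mathcal Z(\xi)$ be the set of $\zeta$ with $I^{\theta'}_s(\xi,\zeta)=0$ for all $\theta'>\theta$. It contains $\xi$ and has a closed graph. The process can first wait above the floor $\xi$ and then use Lemma 4. Thus $\zeta\in\mathcal Z(\xi)$ exactly when every $\theta'$-process with $\theta'>\theta$ lifts $\xi$ to $\zeta$ at exact $s$-times.

It follows that $\mathcal Z(\xi)$ is compact and closed under pairwise maxima, so it has a largest element $\xi^*$. For $f\ge0$, the map $\xi\mapsto\int f\xi^*$ is upper semicontinuous, which gives measurability. Compactness of the graph gives uniformity.

Let $\theta''\downarrow\theta$. By lower semicontinuity, all $\zeta$ with $I_s^{\theta''}(\xi,\zeta)=0$ have $\Delta(\zeta,\xi^*)\to0$. So for $\theta''$ close to $\theta$, the process started at $\xi$ is overwhelmingly close to $\xi^*$, from both sides, at exact $s$-times. Tracking and its mirror give $\xi^*=q^\theta_h(\xi^*)$.

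If $\xi^*$ were not a floor, the $\theta''$-process restarted at time $e^{sN}$ would drop. That is impossible, because the resulting time is still an exact $s$-time. The last assertion follows from the mirror of the criterion.

(f) By forcing, all copies of a row process coalesce by time $e^{s_\infty N}$, except with doubly exponentially small probability. This gives the first claim. For the second, couple the processes started at the floor and at the ceiling, using an intermediate subsidy. ∎

### A.5 From agents to networks

**Lemma 6.** Given $\delta,\beta,L,s$, the following holds for all small $r$. Let $X$ be the network process at subsidy $\theta$, and let $S$ be a set of at most $rN$ agents. For $i\in S$, let $Y^i$ be the row process at subsidy $\theta+\delta$ in environment $h$, started at the row $X^i_0$. It uses the network's noise on links between $i$ and $S^c$, and fresh noise on its other sites.

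Say that $i$ *fails* if $\|(X^i-Y^i)_+\|>\beta$ before time $e^{(s+1)N}$ and before $\Delta(X,h)$ exceeds $3r$. Then, for any events $A_i$ determined by the noise of $Y^i$,
$$\mathbb P(\text{for each }i\in S,\ A_i\text{ occurs or }i\text{ fails})\le\prod_{i\in S}\big(\mathbb P(A_i)+e^{-LN}\big).$$

*Proof.* The fields of row $i$ exceed $q^\theta_h(X^i)$ by at most $\omega(3r)$, so domination applies. Expand the event by choosing one cause for each agent, and use the independence noted after Lemma 1. ∎

The same proof allows "failure" to include further applications of Lemma 1 to the links between $i$ and $S^c$.

**Lemma 7.** Let $h$ be a $(\theta_1,s)$-ceiling, let $\theta<\theta_1$, and let $X_0\to h$. For each $\varepsilon$, it is overwhelming that the $\theta$-process satisfies $\Delta(X_t,h)\le\varepsilon$ throughout any $s$-time.

*Proof.* Let $Z$ start at $X_0$, share the noise of $X$, and have constant fields $h$. Put $D=(X-Z)_+$. Fix $\beta=(\theta_1-\theta)/C$, and call agent $i$ *hot* when $\|D^i\|>\beta$. For small $r$, let $\tau$ be the first time that $\|D\|>r$ or $\|Z-X_0\|_\square>r$. We establish two facts.

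**(H1)** There is $c_1>0$, independent of small $r$, with the following property. Fix an $s$-time $t$ and a constant $T$. For every set $S$ of at most $rN$ agents,
$$\mathbb P\big(\text{each }i\in S\text{ is hot at some time in }[t-T,t]\cap[0,\tau]\big)\le e^{-c_1N|S|+o(N^2)}.$$

By (G3), all but $o(N)$ agents $i$ can be assigned a ceiling $h_x$ that is weakly close to $X^i_0$ and $L^1$-close to the fields of $Z^i$. Apply Lemma 1 to $X^i$ and $Z^i$, with tolerance $\beta/2$. Unless she fails, a hot agent must recently have had fields exceeding $h_x$ by a fixed amount.

Since $q^\theta_h(h_x)\le h_x$, property (K2) shows that $\Delta(X^i,h_x)$ then exceeded a fixed positive amount, provided $r$ is small. By Lemma 6 with a subsidy in $(\theta,\theta_1)$, the same is true of $Y^i$ unless she fails. The ceiling property gives this event probability at most $e^{-cN}$. The constant $c$ is uniform because the ceilings form a compact set. The product bound of Lemma 6 proves (H1).

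**(H2)** Before $\tau$, if neither $i$ nor $j$ is hot, then $p^\theta(X)_{ij}\le p^{\theta_1}(Z)_{ij}$. This follows from (K1).

Now fix $\alpha\in(0,r)$. By (H1) and a union bound over sets and time windows, it is overwhelming that at most $\alpha N$ agents are hot at any time up to $\tau$ within the horizon. By Hoeffding's inequality, it is also overwhelming that $\|Z-X_0\|_\square\le\alpha$ throughout.

Since $p^{\theta_1}(h)\le h$, (H2) and (K2) show that the fields of $X$ then exceed $h$ by at most $2\alpha+\omega(2\alpha)$ in $L^1$. For $\alpha$ small, Lemma 1 gives $\|D\|\le r/2$. Hence $\tau$ is not reached. Since $r$ is arbitrarily small, the lemma follows. ∎

**Lemma 8.** If $h$ is a $(\theta,s)$-floor, there is $h'\ge h$ that is both a $(\theta,s)$-floor and a $(\theta,s)$-ceiling. Every $\theta'$-process with $\theta'>\theta$ lifts $h$ to $h'$ at exact $s$-times.

*Proof.* Put $\zeta_x=(h_x)^*$ and
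$$g(x,y)=\max\{\zeta_x(y,{\rm out}),\,\zeta_y(x,{\rm in})\}\ge h(x,y).$$
By (K1),
$$\zeta_y(x,{\rm in})=\Lambda(\theta+K(h_x,\zeta_y;h))\le q^\theta_g(\zeta_x)(y,{\rm out}),$$
and similarly with the directions exchanged. Hence $\zeta_x\le g_x\le q_g^\theta(\zeta_x)$. By Lemma 5(d), $g$ is a floor.

Next, the $\theta'$-process lifts $h$ to $g$. By the mirror of Lemma 7, it stays nearly above $h$. Apply the mirror of Lemma 6, Lemma 5(e), and a union bound over sets of agents. They show that, with overwhelming probability, all but an arbitrarily small fraction of its rows are nearly above $\zeta_x$ throughout a final bounded window. Those rows have fields nearly above $q^\theta_h(\zeta_x)=\zeta_x$ in $L^1$. The network's fields are therefore nearly above $g$, and tracking applies.

Consider all floors above $h$ to which $h$ is lifted at exact $s$-times, for every $\theta'>\theta$. By Lemma 5(c), this family is closed under increasing limits, so it has a maximal element $h'$. Lifts compose, so the construction above leaves $h'$ unchanged. By Lemma 5(e), $h'$ is a ceiling. ∎

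### A.6 Proof of Proposition 1

Fix $\theta<\theta_1<\theta_2<\theta'$. Call $h$ *$s$-settled* if it is a $(\theta_1,s)$-ceiling and a $(\theta_2,s)$-floor. Call $h'$ a *successor* of $h$ if the $\theta$-process lowers $h$ to $h'$ and the $\theta'$-process lifts $h$ to $h'$.

**Lemma 9.**

(a) Every graphon has a successor that is $s$-settled for some $s>0$. The time required is a positive integer depending only on the graphon and the tolerance.

(b) Every $s$-settled graphon has an $(s/\lambda)$-settled successor at exact $s$-times. Here $\lambda<1$ depends only on the four subsidies.

*Proof.* (a) Divide the middle third of $[\theta_1,\theta_2]$ into $j$ equal intervals, and put $t=j^2$. The flow is increasing in the subsidy. So, for one of the intervals, the values of $\phi_t(h)$ at its two endpoints differ by at most $1/j$ in $L^1$. Let $\sigma_j$ be its midpoint.

For large $j$, a time change puts $\phi^{\sigma_j}_u(h)$ between those two values for all $u\in[t,t+1]$. Integrating the differential equation, $h_j=\phi^{\sigma_j}_t(h)$ satisfies $\|p^{\sigma_j}(h_j)-h_j\|\le C/j$.

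By compactness and (K2), a subsequential limit $h'$ is a fixed point of $p^\sigma$ for some $\sigma\in(\theta_1,\theta_2)$. It is settled by Lemma 5(a). It is a successor by Lemma 2(a), since $\phi^\theta_t(h)\le h_j\le\phi_t^{\theta'}(h)$.

(b) The mirror of Lemma 8 at $\theta_1$ gives a floor $h^-\le h$ to which the $\theta$-process lowers $h$. Apply Lemma 8 to $h^-$ at $(\theta_1+\theta_2)/2$, obtaining $h'\ge h^-$. By monotonicity, $h'$ is a successor of $h$. Lemma 5(b) and its mirror show that it is $(s/\lambda)$-settled. ∎

Define a *phase at $\sigma$* to be a constant $\rho$ that is both a $(\sigma,s_\infty)$-floor and a $(\sigma,s_\infty)$-ceiling, with $\Theta'(\rho)\ge0$. It satisfies $\Theta(\rho)=\sigma$.

**Every graphon has a phase as a successor.** Given $\theta<\sigma<\theta'$, choose $\theta_2<\sigma$. Finitely many applications of Lemma 9 produce an $s_\infty$-settled successor $h'$. Take subsidies $\sigma_j$ increasing strictly from $\theta_2$ to $\sigma$. Repeated use of Lemma 8 gives $h'\le h^1\le h^2\le\cdots$, where $h^j$ is both a floor and a ceiling at $(\sigma_j,s_\infty)$.

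Apply Lemma 5(f) in environment $h^{j+1}$. Almost every row of $h^j$ is below almost every row of $h^{j+1}$. Using first the outgoing and then the incoming coordinates,
$$h^j(x,y)\le h^{j+1}(x',y)\le h^{j+2}(x',y')$$
for almost all arguments. So the limit of the $h^j$ is a constant $\rho$. By Lemma 5(c), it is a floor and a ceiling at $\sigma$.

The numbers $r_j=\operatorname{ess\,sup}h^j$ increase to $\rho$ and satisfy $\Theta(r_j)\le\sigma_j<\sigma$. Hence $\Theta'(\rho)\ge0$, and $\rho$ is a phase. The $\theta$-process lowers the original graphon to $h'\le\rho$, and the $\theta'$-process lifts it to $\rho$. By Lemma 7 and its mirror, both conclusions persist to every exact $s$-time with $s>s_\infty$.

**The phases form finitely many curves.** The derivative $\Theta'$ is a nonzero rational function. Consider one of the finitely many maximal intervals on which it is positive, and take $\rho<\rho'$ in it.

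Suppose $\rho$ is a floor at $\Theta(\rho)$. By Lemma 5(d), its iterates under $x\mapsto\Lambda(\Theta(\rho')+\kappa(x))$ are floors at $\Theta(\rho')$. They increase to $\rho'$, which is therefore a floor. The mirror argument applies to ceilings. Hence the phases in this interval form a subinterval. Remove the subsidies corresponding to the endpoints of these subintervals and to the zeros of $\Theta'$. This gives the curves $\rho_k$.

For $\theta\in\mathcal I$, Lemma 7 applied to nearby phases shows that the $\theta$-process lowers $\rho_k(\theta)$ to itself over any $s$-time. Likewise it lifts $\rho_k(\theta)$ to itself. Moreover, the flow $\phi^\theta$ carries $\rho_k(\sigma)$ toward $\rho_k(\theta)$ for any $\sigma\in\mathcal I$. Together with the preceding step, Lemma 2(a) and a finite cover of graphon space, this proves part (a).

For part (b), fix one $s>s_\infty$. If $g$ is $\varepsilon_0$-below $\rho_k(\theta)$ with $\varepsilon_0$ small, the $\theta'$-process stays nearly below $\rho_k(\theta')$. For small $\varepsilon$, this forces $k(g)\le k$, so part (a) gives the claim. For larger $s$, use Lemma 7 from that time on. ∎

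### A.7 Proof of Proposition 2

Keep four equally spaced subsidies $\theta<\theta_1<\theta_2<\theta'$. Fix a target graphon $g_0$, a horizon $s^*$ and $\alpha>0$. Let $\tau_O$ be the hitting time of $O=\{G:\bar\Delta(g_0,G)\le\alpha\}$. Define
$$u(h)=\lim_{\varepsilon\downarrow0}\liminf_N\;-\frac1{N^2}\log\max_{\bar\Delta(G,h)\le\varepsilon,\ t\le e^{s^*N}}\mathbb P_G^\theta\big(\bar\Delta(g_0,X_t)\le\varepsilon\big),$$
$$v(h)=\lim_{\varepsilon\downarrow0}\limsup_N\;-\frac1{N^2}\log\min_{\bar\Delta(h,G)\le\varepsilon}\mathbb E_G^{\theta'}\exp\big(-\tau_Oe^{-(s^*+1)N}\big),$$
where $t$ ranges over nonnegative integers.

Both functions are decreasing and take values in $[0,C_0]$. The function $u$ is lower semicontinuous. The function $v$ is upper semicontinuous and vanishes above $g_0$.

The Markov property gives the following rule. Suppose that from every sequence $X_0\to h$, the $\theta'$-process gets arbitrarily nearly above $g$ by time $e^{(s^*+1)N}$, at cost at most $b$. Then
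$$v(h)\le b+v(g). \tag{4}$$

Our goal is $v\le\lambda'u$ for some $\lambda'<1$. The next lemma handles departures from a settled graphon.

**Lemma 10.** There is $\lambda<1$, depending only on the subsidies, with the following property. Let $h$ be $s$-settled with $s\le s^*+1$, and let $X_0\to h$. There is $c>0$ and, for each $\eta>0$, a stopping time $\tau^*>0$ such that:

(i) $\mathbb P^\theta(\tau^*\le e^{sN})\le e^{-cN^2}$ for large $N$.

(ii) Suppose that, along a subsequence, $t_N\in[1,e^{sN}]$ are integers and the events $E_N\subset\{\tau^*>t_N-1\}$ have $\mathbb P^\theta$-probability $e^{-(a+o(1))N^2}$, where $a\le C_0$. If $X_{t_N}\to g$ uniformly on $E_N$, up to relabeling, then $v(h)\le v(g)+\lambda a+\eta$.

*Proof.* Use $Z,D,\tau,c_1$ and hot agents from Lemma 7. Let $\lambda_0<1$ serve for Lemmas 2 and 4 at the subsidy gaps below. We will choose a tolerance $\beta'$, and then $r$, both independently of $\eta$.

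For a small $\eta_1$, let $T_0$ be given by Lemma 1 with tolerance $\eta_1$ and $L=C_0+2$. Let $\tau^*$ be the earlier of $\tau$ and the first time that more than $rN$ agents have been hot during the preceding $T_0$ units of time. Lemma 7 and (H1) give (i), with $c$ independent of $T_0$.

If $t_N$ has a bounded subsequence, (ii) follows from Lemma 2(b) and (4). So assume $t_N\to\infty$.

*Step 1: find a quiet window.* Let $k_N\to\infty$ so slowly that $k_N^2\|X_0-h\|_\square\to0$ and $k_N=N^{o(1)}$. Call a time $t$ *quiet* if $\|(Z_t-X_0)_{\mathcal Q}\|\le\eta_2$ for every partition $\mathcal Q$ of the agents into at most $k_N$ parts. Here $\eta_2\le\eta_1$ is small.

Consider $j$ windows of length $T_0$, separated by unit gaps. The probability that each contains a time that is not quiet is at most $e^{-j\eta_2^2N^2/C}$ for large $N$. To see this, round the times to multiples of $1/N$, which changes $Z$ negligibly except with superexponentially small probability. Fix the times, the partitions and the signs of the block deviations, for which there are $e^{o(N^2)}$ choices. For each site, the signed sum of its $j$ centered values is a sum of $j$ martingale differences bounded by $(1-e^{-1})^{-1}$. Sites are independent, so Azuma's inequality gives the bound.

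Take $j$ large. Without increasing the cost of $E_N$, we may assume that the window $[\sigma-T_0,\sigma]$ is quiet, where $t_N-\sigma$ is a fixed positive integer. We may also fix the set $S$ of agents who are hot in this window, and $|S|\le rN$. Call the links within $S^c$ the *bulk*. By (H2), (K2) and Lemma 1, we may assume that $D_\sigma$ has mass at most $\eta_1$ on the bulk.

*Step 2: pass to limits.* There are only $e^{o(N^2)}$ relabelings. By (G1), we may shrink $E_N$ again and relabel so that $X_0$, $Z_\sigma$, $X_\sigma$ and $S$ converge jointly. The limit of $X_0$ is equivalent to $h$ and is still settled, so we keep calling it $h$. Let $g_1$ be the limit of $X_\sigma$. From now on, $S$ also denotes the limiting interval and $|S|\le r$ its length.

Quietness implies that the limit of $Z_\sigma$ is within $\eta_2$ of $h$ in $L^1$. So $(g_1-h)_+$ has mass at most $2\eta_1$ on the bulk.

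Let $a_1$ be the cost of all these requirements up to time $\sigma$. Let $a_2$ be the cost of the best continuation to $g$ from the resulting networks. After passing to a subsequence, the Markov property gives $a_1+a_2\le a$. By Lemma 2(b) and (4),
$$v(g_1)\le v(g)+\lambda_0a_2. \tag{5}$$

*Step 3: bound the cost from below.* Write $I(x)=I_s^{\theta_1}(h_x,(g_1)_x)$. We claim that
$$a_1\ge c_1|S|,\qquad a_1\ge\int_SI(x)\,dx-\omega(\beta')|S|. \tag{6}$$
The first bound is (H1).

For the second, (G3) shows that all but $o(N)$ rows of $X_\sigma$ are weakly $o(1)$-close to the corresponding rows of $g_1$. Fix the exceptional set by a union bound. Apply Lemma 6 with subsidy $\theta_1$, tolerance $\beta'$ and $L=C_0+1$.

Unless agent $i$ fails, $Y^i_\sigma$ falls short of a row in her target set by at most $\beta'$ in $L^1$. Forcing would put $Y^i$ above such a row at time $\sigma+\beta'$, at cost $\omega(\beta')$. Along a subsequence, the initial and target rows converge for almost every $x$. The cost for the agent at $x$ is therefore asymptotically at least $I(x)-\omega(\beta')$. The product bound and Fatou's lemma give (6).

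*Step 4: reproduce the move at every size.* Let $g_2$ equal $h$ on the bulk and $g_1$ elsewhere. We claim that
$$v(h)\le v(g_2)+\lambda_0\int_SI(x)\,dx+C_0|S|^2. \tag{7}$$
Take equally spaced subsidies $\theta_2<\theta_3<\theta_4<\theta_5<\theta'$. Fix $\varepsilon$ and $L=(C_0+2)/\varepsilon$. Choose a dyadic $P$ so fine that $h_P$ and $(g_1)_P$ approximate $h$ and $g_1$ within $\varepsilon$, and domination applies with tolerance $\varepsilon$ and exponent $L$. Let $X$ now be the $\theta'$-process along any sequence with $X_0\to h$, and put $t=e^{sN}$.

Let $\tilde X$ be the $\theta_5$-process with the same start, the same noise on the bulk, and fresh noise elsewhere. For small $r$, (K1) gives $X\ge\tilde X$ on the bulk. By the mirror of Lemma 7, $\tilde X$ stays arbitrarily nearly above $h$ until time $t$, with probability tending to one. It is independent of the noise of $X$ outside the bulk.

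For $i\in S$, let $Y^i$ be the block process at subsidy $\theta_4$ in environment $h_P$, with its start and noise chosen as in Lemma 6. Let $B_i$ be the event that the block averages of $Y^i_t$ fall short of those of row $i$ of $g_1$ by at most $2\varepsilon$ in $L^1$.

The row process at $\theta_3$ can wait above the floor $h_x$ and then use Lemma 4. By domination, the cost of $B_i$ for the agent at $x$ is asymptotically at most $\lambda_0I(x)$, for almost every $x$ along a subsequence. These costs are bounded by $C_0$. By independence and the reverse Fatou lemma, $\bigcap_iB_i$ has cost at most $\lambda_0\int_SI$.

Conditional on this event, the rows $Y^i_t$ are independent. The array they form therefore concentrates in cut norm around its mean. By exchangeability, the mean of a site depends only on $i$, its block and its initial value. Since $X_0\to h$ and $\|h-h_P\|\le\varepsilon$, this mean is within $C\varepsilon+o(1)$ in cut norm of its row-wise block averages. So the array is $C\varepsilon$-above $g_1$ on the rows and columns indexed by $S$.

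On sites outside $S$, the fields of $X^i$ are at least $q^{\theta_5}_{\tilde X}(X^i)$. While $\tilde X$ stays nearly above $h$, the mirror of domination makes $X^i$ dominate $Y^i$ on those sites, up to $\varepsilon$. More than $\varepsilon N$ agents fail with probability at most $2^Ne^{-L\varepsilon N^2}$, which is negligible compared with $\bigcap_iB_i$.

Finally, force all links within $S$ during the last unit of time. This is independent of $\tilde X$ and the $Y^i$, and it costs $C_0|S|^2$. Letting $\varepsilon\downarrow0$ in (4) proves (7).

*Step 5: add the costs.* By (G2), forcing and (4), we have $v(g_2)\le v(g_1)+\omega(2\eta_1)$. Choose $\beta'$, and then $r$, so small that $\omega(\beta')+C_0r\le(1-\lambda_0)c_1/2$. Combining (5)–(7) gives
$$v(h)\le v(g)+\tfrac12(1+\lambda_0)a+\omega(2\eta_1).$$
Choose $\eta_1$ so that the last term is at most $\eta$. ∎

**Lemma 11.** There is $\lambda'<1$, depending only on the subsidies, such that $v\le\lambda'u$.

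*Proof.* Let $\lambda$ serve for Lemmas 2(b) and 10, and take $\lambda'\in(\lambda,1)$. The function $\Psi=v-\lambda'u$ is upper semicontinuous, so it attains its maximum $\Psi^*$. Suppose that $\Psi^*>0$.

Let $h$ be a maximizer and $h'$ a successor from Lemma 9. In case (b) of that lemma, assume $s\le s^*+1$. We show that $h'$ is also a maximizer.

Choose a subsequence, networks $X_0\to h$ and integers $t_N\le e^{s^*N}$ that realize $u(h)$. We may assume $t_N\ge1$, since otherwise $h$ is above $g_0$ and $v(h)=0$. Fix $\varepsilon$, and let $t$ be the integer time of the successor step, with $t=\lfloor e^{sN}\rfloor$ in case (b). Stop the $\theta$-process at
$$\sigma=\min\{t,\ t_N,\ \lceil\tau^*\rceil\},$$
where $\tau^*=\infty$ in case (a).

There are $e^{O(N)}$ values of $\sigma$, and graphon space is compact. Splitting the probability of reaching the target, we obtain events $E_N$ on which $\sigma$ is deterministic and $X_\sigma\to g$ for some $g$. Their cost $a$ satisfies
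$$a+u(g)\le u(h).$$
Lemma 2(b) or Lemma 10 gives $v(h)\le v(g)+\lambda a+\eta$. Therefore
$$\Psi^*\ge\Psi(g)\ge\Psi^*+(\lambda'-\lambda)a-\eta,$$
and so $a\le\eta/(\lambda'-\lambda)$.

The events $\{\tau^*\le t\}$ and $\{\bar\Delta(X_t,h')>\varepsilon\}$ have costs bounded below independently of $\eta$. For small $\eta$, some outcome in $E_N$ avoids both. Hence $\sigma=\min(t,t_N)$.

If $\sigma=t_N$ along a subsequence, then $g$ is above $g_0$. This gives $v(h)\le\lambda a+\eta<\Psi^*$ for small $\eta$, which is impossible. Thus
$$t<t_N,\qquad\bar\Delta(g,h')\le\varepsilon,\qquad u(g)\le u(h).$$
Letting $\varepsilon\downarrow0$ gives $u(h')\le u(h)$. Also $v(h)\le v(h')$ by (4). So $h'$ is a maximizer.

After finitely many successor steps, we reach a maximizer that is $(s^*+1)$-settled. For it, the inequality $t<t_N$ reads $\lfloor e^{(s^*+1)N}\rfloor<e^{s^*N}$, a contradiction. ∎

We can now prove Proposition 2. The costs are finite by forcing.

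For positivity, fix one large $s$. By Proposition 1(b), a small neighborhood of the networks below $\rho_k(\theta)$ is preserved at successive multiples of $\lceil e^{sN}\rceil$, with failure probability $e^{-cN^2}$ each time. Lemma 7 excludes visits above $\rho_l(\theta)$ in between, with a bound of the same form. A union bound gives $V_{kl}\ge c$.

Now take $g_0=\rho_l(\theta)$ and $h=\rho_k(\theta)$. Choose $s^*$ so that $u(h)$ is close to $V_{kl}(\theta)$, and take $\alpha$ small. By Proposition 1(b), the $\theta'$-process first gets arbitrarily nearly above $h$. By Lemma 11, it then hits $O$ within time $N^3e^{(s^*+1)N}$, at cost arbitrarily close to $\lambda'u(h)$ or less. From $O$ it flows to near $\rho_l(\theta')$, and it stays nearly above that phase until time $\lceil e^{sN}\rceil$. Since $V_{kl}(\theta)>0$, a slight increase of $\lambda'$ absorbs the errors. ∎

### A.8 Proofs of Theorems 1 and 2

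Define a Markov chain on the phases by $Q^\theta(k,l)=e^{-N^2V_{kl}(\theta)}$ for $l\ne k$, with the remaining mass on the diagonal. By definition, $V_{kl}$ weakly increases as $k$ and $l$ move apart.

**Comparison with the finite chain.** Fix $\theta<\theta_1<\theta_2$ in $\mathcal I$. Take $s$ large and then $\varepsilon$ small, and put $T=\lceil e^{sN}\rceil$. Let $O_k$ be the set of networks that are $\varepsilon$-below $\rho_k(\theta)$. Use the labels of Proposition 1(a) for the pair $(\theta,\theta_1)$.

Observe the $\theta$-process at multiples of $T$. End a *cycle* at the first $j\ge1$ with $G_{jT}\in O_{k(G_{(j-1)T})}$. Its *outcome* is the least $l$ with $G_{jT}\in O_l$. A cycle lasts more than $j$ steps with probability at most $e^{-cjN^2}$.

Start a cycle in $O_k$. An outcome of at least $l>k$ requires a visit to a network with label at least $l$. Up to negligible probability, this visit occurs within a bounded number of steps. The coupled $\theta_1$-process is then $\varepsilon$-above $\rho_l(\theta_1)$ one step later, with conditional probability at least $1/2$. So, for any prescribed $\eta>0$ and small $\varepsilon$,
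$$\mathbb P(\text{outcome}\ge l)\le e^{-(V_{kl}(\theta_1)-\eta)N^2}\qquad(l>k).$$
For $l<k$, the mirror of Proposition 2 gives
$$\mathbb P(\text{outcome}\le l)\ge e^{-V_{kl}(\theta_1)N^2}.$$
Indeed, if $k(G_0)\ge l$, a first step into $O_l$ ends the cycle. If $k(G_0)<l$, the event is overwhelming.

By strict monotonicity of the costs, the outcome is stochastically below $Q^{\theta_2}(k,\cdot)$. We can therefore construct a $Q^{\theta_2}$-chain $A_j$ such that the network lies in $O_{A_j}$ at the end of the $j$th cycle. The mirror construction bounds the network from below by a chain at any smaller subsidy in $\mathcal I$. In both constructions, the mean cycle length is $1+O(e^{-cN^2})$.

**Proof of Theorem 1.** By the Markov chain tree theorem, the stationary mass of $k$ under $Q^\theta$ is within a constant factor of
$$\exp\Big(-N^2\big[W_\theta(\{k\})-\min_lW_\theta(\{l\})\big]\Big).$$

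Let $\theta<\theta'$. Monotonicity of the costs in their indices, and their strict monotonicity in the subsidy, show that the $Q^{\theta'}$-chain satisfies the hypothesis of Lemma 3 relative to $Q^\theta$, with $A=e^{cN^2}$. Let $t\to\infty$ in that lemma. If $k$ minimizes $W_\theta$, the phases below $k$ have exponentially small stationary mass under $Q^{\theta'}$. So every minimizer at $\theta'$ is at least every minimizer at $\theta$.

Outside a finite set, the minimizer $k^*$ is therefore unique and locally constant. At such a $\theta$, apply the ergodic theorem to the two comparisons, using nearby subsidies. The fraction of observation times at which the network is not $\varepsilon$-below $\rho^*$ is exponentially small in $N^2$. The same holds for $\varepsilon$-above. This proves concentration.

Monotone coupling shows that $\rho^*$ is increasing. It solves (1) and is continuous outside a finite set. If $\Theta'\ge0$ everywhere, then $\rho^*=\Theta^{-1}$ has no jump. Conversely, if it has no jump, it extends to an increasing bijection from $\mathbb R$ to $(0,1)$, so $\Theta$ is increasing. Since $\Theta'=1/(\rho(1-\rho))-\kappa'$, the stated criterion follows. ∎

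**Proof of Theorem 2.** Exclude the finite set above and the countably many discontinuities of the costs. Fix a small $\eta$. Choose the comparison subsidies so close to $\theta$ that all forest costs are within $\eta/3$ of their values at $\theta$.

By the all-minors matrix tree theorem (Chaiken, 1982), the expected number of visits to $j$ before hitting $k^*$, starting at $j$, is the total weight of $\{j,k^*\}$-forests divided by that of $\{k^*\}$-forests. Its exponent is $W(\{k^*\})-W(\{j,k^*\})$. Hence both comparison chains hit $k^*$ in expected time at most $e^{(\Gamma+\eta)N^2}$ from every state. Deleting an arrow from an optimal tree shows that $\Gamma>0$ when there are several phases.

*Upper bound.* Started at $k^*$, either chain is elsewhere at any given time with probability $o(1)$, by stationarity. Start the network empty and use the lower comparison after one initial cycle. At some time at most $e^{(\Gamma+3\eta)N^2}$, the network is $\varepsilon$-above $\rho^*$ with probability at least $0.9$. Its law is stochastically increasing in time, so this remains true afterwards. The mirror statement holds from the complete network.

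At time $e^{(\Gamma+3\eta)N^2}$, the two coupled extreme copies thus differ in at most $2\varepsilon N^2$ links with probability at least $0.8$. Forcing those links makes all copies coalesce, at cost $\omega(2\varepsilon)$. Repeating the attempt gives
$$t_{\rm mix}\le e^{(\Gamma+4\eta+\omega(2\varepsilon))N^2}.$$

*Lower bound.* This is trivial when $\Gamma=0$. Otherwise, let $j$ attain the minimum in the definition of $\Gamma$. By symmetry, assume $j<k^*$. Start in $O_j$ and use the upper comparison.

The number of visits to $j$ before hitting $k^*$ is geometric. So, with probability bounded below, the network is in $O_j$ at $e^{(\Gamma-\eta)N^2}$ or more of the first $e^{(\Gamma+3\eta)N^2}$ observation times.

By Theorem 1, $\pi_N(O_j)\le e^{-cN^2}$, with $c$ independent of small $\eta$ and $\varepsilon$. The expected number of such observations is therefore at most
$$C(1+t_{\rm mix})+e^{(\Gamma+3\eta-c)N^2}.$$
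For $4\eta<c$, this gives $t_{\rm mix}\ge e^{(\Gamma-2\eta)N^2}$. Let $\eta$ and $\varepsilon$ tend to zero. ∎

### A.9 Proof of Proposition 3

The function $\Theta'$ is strictly convex and is negative somewhere. So $\Theta$ has two increasing branches, and Theorem 1 gives exactly one jump.

For equal values, equate the two local maxima of (2) to first order in $b$. Since $\rho_++\rho_-=1$, this gives
$$\theta_{\rm equal}+\frac a2=-\frac b3(\rho_+^2+\rho_+\rho_-+\rho_-^2)+o(b),$$
which is the stated formula.

For unequal values, introduce an auxiliary game with subsidy $\theta^+$ and potential
$$N^2\Big[\theta^+\langle d\rangle+\frac a2\langle d^2\rangle+\frac b4\big(\langle d^2\rangle+\rho_+\rho_-\big)^2\Big].$$
Its marginal utility is $\theta^++ad_i+bd_i(\langle d^2\rangle+\rho_+\rho_-)+O(1/N)$. Since $\rho_\pm^2+\rho_+\rho_-=\rho_\pm$, formula (2) places its transition at $-a/2-b/4+o(b)$.

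Fix $\eta\in(0,1)$. Put $\theta=-a/2-b(1/4+\eta)$ and $\theta^+=\theta+b\eta/2$. For small $b$, the auxiliary game is in its sparse phase. Call a network *good* if
$$|\langle(d-\rho_+)(d-\rho_-)\rangle|\le\eta/4.$$
On good networks, the auxiliary marginal utilities exceed the original ones.

Let $\pi^0$ be the Gibbs measure at $b=0$ and subsidy $-a/2$. Under it, agents are independent, and each $d_i$ is near $\rho_-$ or $\rho_+$ except with probability $e^{-cN}$. So bad networks have mass at most $e^{-c(\eta)N^2}$. The corresponding dynamics are a product chain with spectral gap at least $e^{-CN}$.

The auxiliary Gibbs measure has density between $e^{-CbN^2}$ and $e^{CbN^2}$ relative to $\pi^0$, and all flip rates are bounded above and below. Comparing Dirichlet forms, the auxiliary chain is within $o(1)$ of stationarity at time $t=e^{C'bN^2}$.

The original stationary law is stochastically below the Gibbs measure $\mu$ with marginal utilities $\theta+2b+ad_i$. Start the original process in stationarity, and start the auxiliary process above it with law $\mu$. The density of $\mu$ relative to the auxiliary Gibbs measure is at most $e^{2CbN^2}$. So, if $b$ is small compared with $c(\eta)$, the auxiliary process remains good until time $t$ with probability tending to one.

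On that event the coupling remains ordered. The original stationary network is therefore sparse. The reverse comparison shows that it is dense at $\theta=-a/2-b(1/4-\eta)$. Since $\eta$ is arbitrary, the result follows. ∎

## B Graph Limits

The cut norm is $\|f\|_\square=\sup_{A,B}|\int_{A\times B}f|$. The cut distance minimizes it over measure-preserving relabelings, and graphons at distance zero are *equivalent*. We use the following standard facts (Lovász, 2012, Chapters 8–11). Their proofs do not require symmetry; see Mele (2017) for directed networks.

**(G1)** For each $\varepsilon$, any finite tuple of graphons or networks is within $\varepsilon$ in cut norm of its averages over a common partition with boundedly many parts. The partition may be taken equitable and refining a given dyadic one, up to negligible rounding. Tuples modulo simultaneous relabeling form a compact space. Networks converging in cut distance can be relabeled to converge in cut norm to any representative of their limit. A graphon equivalent to $h$ is a cut-norm limit of relabelings of $h$ that permute dyadic intervals.

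**(G2)** If $G_N\to h$ and $h\le h'$, adding $(\|h'-h\|+o(1))N^2$ links can make $G_N\to h'$. It suffices to add absent links independently with probabilities approximating $(h'-h)/(1-h)$. With compactness of pairs, this shows that if $\bar\Delta(G_N,h)\to0$, some networks containing $G_N$ converge to $h$ in cut distance.

**(G3)** If $g_j\to h$ in cut norm, then their rows converge weakly, in measure over $x$. Indeed,
$$\int\Big|\int_B(g_j-h)(x,y)\,dy\Big|\,dx\le2\|g_j-h\|_\square$$
for every $B$, and likewise for incoming links. The averages of $h_x$ over the $N$ agents' intervals also converge to $h_x$ in $L^1$, for almost every $x$.

It remains to verify (K1) and (K2). Property (K1) follows by replacing the factors in each motif density one at a time.

For (K2), we use the counting lemma: the density of a graph with at most one link per pair, with bounded node weights, is Lipschitz in the cut norm of each link's graphon. By Assumption 1, removing the link under evaluation leaves no link between its two endpoints.

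Integrating against a sign function at the receiver or sender gives
$$\|q_g^\theta(\xi)-q_h^\theta(\xi)\|\le C\|g-h\|_\square.$$
Expanding a square, which glues two motifs at those endpoints, gives
$$\|p^\theta(g)-p^\theta(h)\|\le C\|g-h\|_\square^{1/2}.$$
For the one-sided bounds, take a common weak regularity partition $\mathcal Q$ with $k$ parts. Then use $\|(g_{\mathcal Q}-h_{\mathcal Q})_+\|\le k^2\Delta(g,h)$ together with (K1).

Finally, no motif contains a reciprocated pair, so $q_{h_P}^\theta(\xi)$ depends only on $\xi_P$. Approximating $h$ by $h_P$ gives the modulus $\omega_h$.
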